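\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{{\rm ul}}

\begin{document}

\title{\bf Classical stationary solutions to the full compressible Navier-Stokes-Korteweg system with arbitrarily large forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of Leray's existence theorem for the stationary heat-conducting Navier-Stokes-Korteweg system with constant viscosities in three dimensions. Classical solutions without vacuum exist for forces and nonnegative heat sources of any size, in $\R^3$ at any far-field Mach number, and in bounded domains with no-slip walls, where the pressure may be non-monotone. Smallness is replaced by growth conditions on the constitutive functions. Near vacuum we require either a cold pressure or a singular capillarity coefficient. For constant capillarity in a bounded domain we also show that, without such a condition, the approach to vacuum is the only obstruction to existence, and that it does occur. The proof combines an entropy estimate, a second order estimate of the density and the Leray-Schauder degree.
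\end{abstract}

\section{Introduction}

Steady flows of a viscous, heat-conducting, capillary fluid are described, in the theory of Dunn and Serrin \cite{DS}, by
\begin{equation}\label{1.1}
\left\{\begin{aligned}
&\dv(\rho v)=0,\\
&\rho(v\cdot\nabla)v+\nabla P(\rho,\theta)=\dv(S+K)+\rho F(x),\\
&C_V\rho\, v\cdot\nabla\theta+\theta P_\theta(\rho,\theta)\dv v=\dv(\alpha(\theta)\nabla\theta)+\Psi(v)+H(x).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $v$ and the temperature $\theta>0$. The force $F$ and the heat source $H$ are given, $\Psi(v)=S:\nabla v$, and
\begin{equation}\label{1.2}
\begin{aligned}
S&=\mu(\nabla v+\nabla v^{T})+\mu'(\dv v) I,\\
K&=\Big(\rho\dv(\kappa\nabla\rho)+\tfrac12(\kappa-\rho\kappa')|\nabla\rho|^2\Big)I-\kappa\nabla\rho\otimes\nabla\rho,\qquad \kappa=\kappa(\rho).
\end{aligned}
\end{equation}
For constant $\kappa$ one has $\dv K=\kappa\rho\nabla\Delta\rho$. Throughout, $\mu>0$, $\mu'\ge-\frac23\mu$, $C_V>0$ and $R\ge0$ are constants, $0<\rho^*\le\infty$, and
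\begin{equation}\label{1.3}
\begin{aligned}
&P=P_e(\rho)+R\rho\theta,\qquad P_e\in C^\infty(0,\rho^*),\qquad \inf P_e'>-\infty,\\
&\alpha\in C^\infty(0,\infty),\qquad c(1+\theta^b)\le\alpha(\theta)\le C(1+\theta^b),\qquad b>1,\\
&\kappa\in C^\infty(0,\infty),\qquad c(1+\rho^{-\beta})\le\kappa(\rho)\le C(1+\rho^{-\beta}),\qquad\beta\ge0 .
\end{aligned}
\end{equation}
For $R=0$ the first two equations do not involve $\theta$. The barotropic system is therefore included, and for it the condition on $\alpha$ is immaterial.

Fix $0<\bar\rho<\rho^*$ and $\bar\theta>0$. We solve (\ref{1.1}) either in $\R^3$, with
\begin{equation}\label{1.4}
(\rho,v,\theta)\to(\bar\rho,\bar v,\bar\theta)\quad\text{as }|x|\to\infty,
\end{equation}
or in a bounded domain $\Omega\subset\R^3$ with smooth boundary, with
\begin{equation}\label{1.5}
v=0,\quad\theta=\bar\theta,\quad\partial_n\rho=0\quad\text{on }\partial\Omega,\qquad\int_\Omega\rho\,dx=\bar\rho|\Omega|.
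\end{equation}

Chen and Zhao \cite{CZ} constructed stationary solutions of the full Korteweg system in $\R^3$ for small data. Our aim is to remove the smallness, as Leray \cite{Le} did for incompressible fluids. This requires information on the fluid at extreme densities. At low densities we assume one of the following conditions.
\begin{itemize}
\item[(L1)] $\beta=0$, and $P_e'(\rho)\ge c\rho^{-k-1}$ for small $\rho$, with $k>6$.
\item[(L2)] $\beta>4$.
\end{itemize}
At high densities we assume one of the following conditions.
\begin{itemize}
\item[(U1)] $\rho^*<\infty$, $P_e(\rho)\to\infty$ as $\rho\uparrow\rho^*$, and $P_e'\ge c$ near $\rho^*$.
\item[(U2)] $\rho^*=\infty$, and $P_e'(\rho)\ge c\rho^{\gamma-1}$ for large $\rho$, with $\gamma>\gamma_0$.
\end{itemize}
The number $\gamma_0$ is given by Proposition \ref{P2.1}. It depends only on $b$ and on $k$ or $\beta$.

\medskip
{\bf Notations:} We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $f_\pm=\max\{\pm f,0\}$, and $\langle f\rangle$ for the mean value of $f$. The spaces $C^{j,1/2}$ consist of functions with finite H\"older norm on the closure of the domain. The norm of $L^p_\ul$ is the supremum of the $L^p$ norms over the intersections of the domain with unit balls, and $W^{j,p}_\ul$ is defined in the same way.

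\begin{Definition}
A classical solution is a solution $(\rho,v,\theta)\in C^{3,1/2}\times C^{2,1/2}\times C^{2,1/2}$ with $\inf\rho>0$, $\sup\rho<\rho^*$ and $\inf\theta>0$.
\end{Definition}

The first theorem concerns the whole space.

\begin{Theorem}\label{T1}
Assume {\rm(L1)} or {\rm(L2)}, assume {\rm(U1)} or {\rm(U2)}, and let $P_e'>0$. For every $\bar v\in\R^3$ and all $F,H\in C^{0,1/2}\cap L^{6/5}(\R^3)$ with $H\ge0$, problem (\ref{1.1}), (\ref{1.4}) has a classical solution with
\[
(\rho-\bar\rho,v-\bar v,\theta-\bar\theta)\in L^6(\R^3),\qquad\nabla(\rho,v,\theta)\in L^2(\R^3).
\]
If $F$ and $H$ are $C^\infty$, so is the solution.
\end{Theorem}

In a bounded domain the pressure need not be monotone, so phase transitions are allowed.

\begin{Theorem}\label{T2}
Assume {\rm(L1)} or {\rm(L2)}, and assume {\rm(U1)} or {\rm(U2)}. For all $F,H\in C^{0,1/2}(\overline\Omega)$ with $H\ge0$, problem (\ref{1.1}), (\ref{1.5}) has a classical solution. The H\"older norms of all classical solutions are bounded in terms of the data. If $P_e'+R\bar\theta>0$ and $(F,H)$ is small in $C^{0,1/2}$, there is exactly one classical solution.
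\end{Theorem}

For constant capillarity in a bounded domain, the condition at high densities can be dropped, and we can describe what happens without (L1).

\begin{Theorem}\label{T3}
Let $\kappa$ be constant, $\rho^*=\infty$ and $b>5$. Let $F,H\in C^{0,1/2}(\overline\Omega)$ with $H\ge0$.
\begin{itemize}
\item[\rm(i)] If {\rm(L1)} holds with $k\ge10$, then (\ref{1.1}), (\ref{1.5}) has a classical solution.
\item[\rm(ii)] Assume only that $P_e'+R\bar\theta>0$. Then either (\ref{1.1}), (\ref{1.5}) has a classical solution, or there are $t_j\in(0,1]$ and classical solutions $(\rho_j,v_j,\theta_j)$ for the data $(t_jF,t_jH)$ such that $\min\rho_j\to0$.
\item[\rm(iii)] Let $R=0$ and $P_e=a\rho^\gamma$ with $a>0$, $\gamma>1$. There is $F\in C_0^\infty(\Omega)$ for which (\ref{1.1}), (\ref{1.5}) has no classical solution.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
Theorems \ref{T1} and \ref{T2} apply to constant $\kappa$ with $P=a\rho^\gamma-a'\rho^{-k}+R\rho\theta$. They also apply to $\kappa=\kappa_0(1+\rho^{-\beta})$ with the positive pressure $P=a\rho^\gamma+R\rho\theta$. Theorem \ref{T2} covers the isothermal van der Waals fluid,
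\[
P=\frac{R_0\bar\theta\rho}{1-\rho/\rho^*}-a\rho^2,\qquad\kappa=\kappa_0\rho^{-5}\quad\text{on }(0,\rho^*),
\]
whose capillarity is constant in one-dimensional Lagrangian coordinates, as in \cite{Sl}. Theorem \ref{T3}(i) covers $P=R\rho\theta-a'\rho^{-k}$, and Theorem \ref{T3}(ii) covers the ideal gas $P=R\rho\theta$.
\end{Remark}

\begin{Remark}\rm
Our setting differs from that of \cite{CZ}. We have no mass source, $H$ is nonnegative, and the heat conductivity grows with $\theta$. We keep the capillary energy and the interstitial working of \cite{DS}, so the term $K:\nabla v$ in the temperature equation of \cite{CZ} is absent. For large data we make no claim about uniqueness, decay rates or dynamic stability. For the ideal gas with constant $\kappa$ we do not decide which alternative of Theorem \ref{T3}(ii) holds.
\end{Remark}

Earlier work on Korteweg fluids with non-potential forces is perturbative. Chen and Zhao \cite{CZ} adapted the method of Shibata and Tanaka \cite{ST} and also proved stability. Tsuda \cite{Ts} treated small time-periodic forces. Ni, Wang, Zhang and Zhang \cite{NWZZ} obtained stationary solutions and their low Mach number limit for small forces in a critical Besov space. For the evolution problem, global strong solutions with large data were recently constructed in \cite{HMZ,GHMZ,HLZ}. These works use density-dependent viscosities that are tied algebraically to the capillarity, and so they exclude constant viscosities.

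Without capillarity, the stationary theory for large data produces weak solutions; see \cite{Li,PW} for barotropic flows, \cite{MP} for heat-conducting flows and \cite{FN,GP} for hard-sphere pressures. Weak solutions of a related stationary two-phase model were found in \cite{LW}. Strong solutions with large non-potential forces are known when the Mach number is small \cite{CJ,DJJY} or the mass is large \cite{AMP}. As far as we know, the theorems above are the first to give classical stationary solutions of a three-dimensional compressible viscous system for general forces with no small or large parameter.

We now describe the proof. The entropy balance bounds $v$ and $\theta$ by a power of $\max\rho$. We then test the momentum equation with a field $X$ such that $\dv(\rho X)=\Delta s(\rho)$, where $s'=\sqrt\kappa$. For constant $\kappa$ and no boundary, $X$ is a multiple of $\nabla\log\rho$, the multiplier of Bresch, Desjardins and Lin \cite{BDL}. With constant viscosities the viscous term does not cancel, and it costs a negative power of $\min\rho$. However, the quantity that is being estimated controls both $\Delta s$ and the size of the set where $\rho$ is small. Together these bound a larger negative power of $\min\rho$, which closes the estimate. Once the density is bounded above and below, capillarity turns the system into a Stokes problem coupled with two scalar elliptic equations. There is then no loss of derivatives in the continuity equation, and degree theory applies. The cold pressure in (L1) is borrowed from Bresch and Desjardins \cite{BD}, and the form of $P$ and $\alpha$ from Feireisl \cite{Fe}.

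Section 2 contains the a priori estimates. The three theorems are proved in Section 3.

\section{Approximate problem and a priori estimates}

We treat two cases together.
\begin{itemize}
\item[(T)] $\Omega=(\R/L\mathbb Z)^3$ with $L$ large, $\epsilon=L^{-2}$, and $P_e'>0$. Fix $\chi\in C_0^\infty((-\frac12,\frac12)^3)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We replace $F$ and $H$ by the periodic extensions of $\chi(x/L)F$ and $\chi(x/L)H$.
\item[(D)] $\Omega$ is a bounded domain, $\epsilon=0$, $\bar v=0$, and (\ref{1.5}) is imposed.
\end{itemize}
Put $\lambda_0=0$ if $P_e'+R\bar\theta>0$. Otherwise fix $\lambda_0>-\inf P_e'$. For $t\in[0,1]$ let
\[
P_e^t=P_e+(1-t)\lambda_0\rho,\qquad \Theta=\int_{\bar\theta}^\theta\alpha(z)\,dz,
\]
and consider
\begin{equation}\label{2.1}
\left\{\begin{aligned}
&\dv(\rho v)=0,\qquad\langle\rho\rangle=\bar\rho,\\
&\rho(v\cdot\nabla)v+\nabla(P_e^t+R\rho\theta)+\epsilon(v-\bar v)=\dv(S+K)+t\rho F,\\
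&C_V\rho\,v\cdot\nabla\theta+R\rho\theta\dv v+\epsilon\Theta=\Delta\Theta+\Psi(v)+tH.
\end{aligned}\right.
\end{equation}
Our hypotheses on $P_e$ hold for $P_e^t$ uniformly in $t$, so we omit the superscript in this section.

Let $(\rho,v,\theta)$ be a classical solution of (\ref{2.1}), and let $\beta=0$ or $\beta>4$. Constants $c,C$ are independent of the solution, of $t$ and of $L$. They depend on $F,H$ only through a bound for their norms in $C^{0,1/2}\cap L^{6/5}$. Set
\[
m=\min\{1,\min\rho\},\qquad M=\max\{1,\max\rho\}.
\]

\subsection{Preliminaries}

If $\rho\phi'-\phi=f$, the continuity equation gives $\dv(\phi(\rho)v)=-f(\rho)\dv v$. Hence, for every smooth $f$,
\begin{equation}\label{2.2}
\int f(\rho)\dv v\,dx=0 .
\end{equation}
If $s'=\sqrt\kappa$ and $h'=P_e'/\rho$, then (\ref{1.2}) gives
\begin{equation}\label{2.3}
\nabla P_e-\dv K=\rho\nabla g,\qquad g=h(\rho)-\sqrt{\kappa}\,\Delta s(\rho).
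\end{equation}

In the next lemma, (iii) is an inequality of Bernis type and (iv) is Stampacchia's truncation argument.

\begin{Lemma}\label{L2.1}
{\rm(i)} We have $\|f\|_6\le C(\|\nabla f\|+\epsilon^{1/2}\|f\|)$, where $f=0$ on $\partial\Omega$ in case {\rm(D)}.

{\rm(ii)} We have $\|f-\langle f\rangle\|_6\le C\|\nabla f\|$. If $f=0$ on a set $Z$, then $\|f\|_6\le C(|\Omega|/|Z|)^{1/6}\|\nabla f\|$.

{\rm(iii)} Let $f\in C^2$, with $\partial_nf=0$ in case {\rm(D)}. Then $\|\nabla^2f\|+\|\nabla f\|_6\le C\|\Delta f\|$. If $f$ has no zeros, then also $\big\||\nabla f|^2/f\big\|\le C\|\Delta f\|$.

{\rm(iv)} Let $z$ be continuous, and suppose that $\|(z-j)_+\|_6^2\le a\|(z-j)_+\|$ for all $j\ge j_0$. Then $\max z\le j_0+7a|\{z>j_0\}|^{1/6}$.
\end{Lemma}

\begin{proof}
Part (i) and the first inequalities in (ii) and (iii) are standard. On the torus they are invariant under scaling, so the constants do not depend on $L$. The rest of (ii) follows from $|\langle f\rangle||Z|^{1/6}\le\|f-\langle f\rangle\|_6$. The rest of (iii) follows from
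\[
\int\frac{|\nabla f|^4}{f^2}dx=\int\frac{\dv(|\nabla f|^2\nabla f)}{f}dx\le4\Big\|\frac{|\nabla f|^2}{f}\Big\|\,\|\nabla^2f\|.
\]
For (iv), put $y(j)=\int(z-j)_+dx$ and $\omega(j)=|\{z>j\}|$. H\"older's inequality gives $\|(z-j)_+\|_6\le a\omega^{1/3}$, and then $y\le a\omega^{7/6}$. Since $y'=-\omega$ almost everywhere, $(y^{1/7})'\le-\frac17a^{-6/7}$ as long as $y>0$. Thus $y$ vanishes at the latest when $j-j_0=7a^{6/7}y(j_0)^{1/7}\le7a\omega(j_0)^{1/6}$.
\end{proof}

The mass constraint implies
\begin{equation}\label{2.4}
|\{\rho\le r\}|\ge\Big(1-\frac{\bar\rho}{r}\Big)|\Omega|\quad(r>\bar\rho),\qquad|\{\rho\ge\bar\rho/2\}|\ge\frac{\bar\rho}{2M}|\Omega|.
\end{equation}

\subsection{Estimates for $v$ and $\theta$}

Define
\[
A^2=\|\nabla v\|^2+\epsilon\|v-\bar v\|^2,\qquad D^2=\|\nabla\theta^{b/2}\|^2+\|\nabla\log\theta\|^2+\epsilon\int\Theta\Big(1-\frac{\bar\theta}{\theta}\Big)dx .
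\]
We have $(\theta^{b/2}-\bar\theta^{b/2})^2+\log^2(\theta/\bar\theta)\le C\Theta(1-\bar\theta/\theta)$, as one sees near $\theta=0$, $\bar\theta$ and $\infty$. So Lemma \ref{L2.1}(i) gives
\begin{equation}\label{2.5}
\|v-\bar v\|_6\le CA,\qquad\|\theta^{b/2}-\bar\theta^{b/2}\|_6+\|\log(\theta/\bar\theta)\|_6\le CD.
\end{equation}

\begin{Lemma}\label{L2.2}
Let $N=1+\|\rho F\|_{6/5}$ and $\Gamma=N^{\frac{3b+1}{3b-3}}M^{\frac{2}{3b-3}}$. Then $A+D\le C\Gamma$.
\end{Lemma}

\begin{proof}
Multiply $(\ref{2.1})_2$ by $v-\bar v$. The convective term integrates to zero. So does the term $\rho\nabla g$ from (\ref{2.3}), because $\dv(\rho v)=0$ and, in case (T), $\rho\nabla g$ is a divergence. Therefore
\begin{equation}\label{2.6}
\int\Psi\,dx+\epsilon\|v-\bar v\|^2=t\int\rho F\cdot(v-\bar v)\,dx+R\int\rho\theta\dv v\,dx .
\end{equation}
Here $\Psi\ge0$ and $\int\Psi\,dx=\mu\|\nabla v\|^2+(\mu+\mu')\|\dv v\|^2\ge\mu\|\nabla v\|^2$.

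For $2\bar\theta\le T\le\infty$ let $\omega(\theta)=1-\bar\theta/\min\{\theta,T\}$. Then $\theta(1-\omega)=\bar\theta+\bar\theta(\theta-T)_+/T$. Multiply $(\ref{2.1})_3$ by $\omega(\theta)$, add (\ref{2.6}), and use (\ref{2.2}) with $f=\rho$. This yields
\begin{equation}\label{2.7}
\begin{aligned}
&\int\big((1-\omega)\Psi+\alpha\omega'|\nabla\theta|^2+\epsilon\Theta\omega\big)dx+\epsilon\|v-\bar v\|^2\\
&\qquad=t\int\big(\rho F\cdot(v-\bar v)+\omega H\big)dx+\frac{R\bar\theta}{T}\int\rho(\theta-T)_+\dv v\,dx ,
\end{aligned}
\end{equation}
where the last term is absent if $T=\infty$. Since $H\ge0$ and $\omega_+\le|\log(\theta/\bar\theta)|$, the first term on the right is at most $C(NA+D)$ by (\ref{2.5}).

Put $Q=N(1+A)$. The choice $T=\infty$ gives $D^2\le CQ$. By (\ref{2.5}), for finite $T$,
\[
\|(\theta-T)_+\|^2\le T^{2-3b}\int_{\{\theta>T\}}\theta^{3b}dx\le CT^{2-3b}Q^3 .
\]
As $1-\omega\ge\bar\theta/T$, identity (\ref{2.7}) and Young's inequality give
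\[
A^2\le C\big(TQ+M^2T^{2-3b}Q^3\big).
\]
Choosing $T=2\bar\theta(MQ)^{2/(3b-1)}$, we obtain $(1+A)^2\le CQ(MQ)^{2/(3b-1)}$. Since $b>1$, this means $1+A\le C\Gamma$. Finally, $D^2\le CN\Gamma\le C\Gamma^2$.
\end{proof}

\subsection{Estimates for $\rho$}

Let $\sigma=\rho\sqrt\kappa$. We fix the primitive $s$ of $\sqrt\kappa$ and a number $M_\beta$ as follows:
\[
s=\int_0^\rho\sqrt\kappa,\quad M_\beta=1\quad\text{if }\beta=0;\qquad s=-\int_\rho^{2M}\sqrt\kappa,\quad M_\beta=M\quad\text{if }\beta>4 .
\]
In both cases $s$ has no zeros, and (\ref{1.3}) gives
\begin{equation}\label{2.8}
|s|\le CM_\beta\sigma,\qquad|s|+\sigma\le C(M+m^{1-\beta/2}).
\end{equation}
The quantity to be estimated is
\[
E=1+\int\sqrt\kappa\,(\Delta s)^2dx+\int(P_e')_+\frac{\sqrt\kappa\,|\nabla\rho|^2}{\rho}dx .
\]
Since $\kappa\ge c$, Lemma \ref{L2.1}(iii) and (\ref{2.8}) imply
\begin{equation}\label{2.9}
\|\nabla^2s\|+\|\nabla s\|_6\le CE^{1/2},\qquad\Big\|\frac{\sqrt\kappa\,|\nabla\rho|^2}{\rho}\Big\|\le CM_\beta E^{1/2}.
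\end{equation}

\begin{Lemma}\label{L2.3}
In case {\rm(T)},
\begin{equation}\label{2.10}
E\le C\Gamma^2\big(M_\beta^2m^{-2}+M+m^{1-\beta/2}\big).
\end{equation}
In case {\rm(D)},
\begin{equation}\label{2.11}
E\le C\Big(\Gamma^2m^{-2}+\Gamma^2\|\nabla\rho^{-1}\|_3^2+\Gamma^4+\Gamma^{8/b}M_\beta^2m^{-2}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
In case (T) let $W=\nabla s$. In case (D) we have $\int\Delta s\,dx=0$, so Bogovskii's theorem \cite[Section III.3]{Ga} gives $W\in H_0^1(\Omega)$ with $\dv W=\Delta s$ and $\|\nabla W\|\le C\|\Delta s\|$. In both cases
\[
\dv W=\Delta s,\qquad\|\nabla W\|+\|W\|_6\le CE^{1/2}.
\]
Multiply $(\ref{2.1})_2$ by $X=W/\rho$. By (\ref{2.3}),
\[
\int\rho\nabla g\cdot X\,dx=-\int g\,\Delta s\,dx=\int\sqrt\kappa\,(\Delta s)^2dx+\int P_e'\frac{\sqrt\kappa\,|\nabla\rho|^2}{\rho}dx .
\]
Hence $E-1=I_0+\dots+I_5$, where
\[
\begin{aligned}
I_0&=\int(P_e')_-\frac{\sqrt\kappa\,|\nabla\rho|^2}{\rho}dx,&I_1&=\int\dv S\cdot X\,dx,\\
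I_2&=-\int(v\cdot\nabla)v\cdot W\,dx,&I_3&=-R\int\nabla(\rho\theta)\cdot X\,dx,\\
I_4&=t\int F\cdot W\,dx,&I_5&=-\epsilon\int(v-\bar v)\cdot X\,dx .
\end{aligned}
\]
In both cases $|I_4|\le CE^{1/2}$.

{\bf Case (T).} Here $I_0=0$. The field $X$ is the gradient of a function of $\rho$, so $I_5=0$ by (\ref{2.2}). By (\ref{2.9}) and Lemma \ref{L2.2},
\[
I_1=-(2\mu+\mu')\int\dv v\,\Big(\frac{\Delta s}{\rho}-\frac{\sqrt\kappa\,|\nabla\rho|^2}{\rho^2}\Big)dx\le C\Gamma M_\beta m^{-1}E^{1/2}.
\]
The continuity equation gives $v\cdot\nabla s=-\sigma\dv v$. Integrating by parts twice, we find
\[
I_2=\int\big(s\,\partial_iv_j\partial_jv_i+s\,v\cdot\nabla\dv v\big)dx=\int\big(s\,\partial_iv_j\partial_jv_i+(\sigma-s)(\dv v)^2\big)dx .
\]
Note that $v$ itself no longer appears, only its gradient. Next,
\[
I_3=-R\int\sqrt\kappa\Big(\frac{\theta|\nabla\rho|^2}{\rho}+\nabla\theta\cdot\nabla\rho\Big)dx\le\frac R4\int\sigma\frac{|\nabla\theta|^2}{\theta}dx\le C\|\sigma\|_\infty D^2,
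\]
because $b\ge1$. Thus $I_2+I_3\le C(M+m^{1-\beta/2})\Gamma^2$ by (\ref{2.8}), and (\ref{2.10}) follows from Young's inequality.

{\bf Case (D).} Here $I_5=0$. Since $P_e'$ is bounded below and $\Omega$ is bounded, (\ref{2.9}) gives $I_0\le CM_\beta E^{1/2}$. Also
\[
\begin{aligned}
|I_1|&\le C\Gamma\|\nabla X\|\le C\Gamma E^{1/2}\big(m^{-1}+\|\nabla\rho^{-1}\|_3\big),\\
|I_2|&\le\|v\|_6\|\nabla v\|\|W\|_3\le C\Gamma^2E^{1/2}.
\end{aligned}
\]
By (\ref{2.5}) and (\ref{2.9}), we have $\|\theta\|_3\le C\Gamma^{2/b}$ and $\|\nabla\log\rho\|^2\le CM_\beta m^{-1}E^{1/2}$. Hence
\[
|I_3|=R\Big|\int\theta\,(\Delta s-W\cdot\nabla\log\rho)\,dx\Big|\le C\Gamma^{2/b}(M_\beta/m)^{1/2}E^{3/4}.
\]
Young's inequality gives (\ref{2.11}).
\end{proof}

Conversely, $E$ controls the extreme values of the density.

\begin{Lemma}\label{L2.4}
We have
\begin{align}
&m^{1-k/2}\le CM^{1/2}E\quad\text{under {\rm(L1)}},&&m^{1-3\beta/4}\le CM^{1/2}E\quad\text{under {\rm(L2)}},\label{2.12}\\
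&M^{1+\gamma/2}\le CE\quad\text{under {\rm(U2)}},&&M^{7/3}\le CE\quad\text{in case {\rm(D)}}.\label{2.13}
\end{align}
The first bound in (\ref{2.13}) holds for any $\gamma>0$.
\end{Lemma}

\begin{proof}
Fix $r_0\le\min\{1,\bar\rho/2\}$ so small that the inequality in (L1), if assumed, holds on $(0,r_0]$. For (\ref{2.12}) we may suppose that $4m\le r_0$. Put $z=-s(\rho)$ and $j_0=-s(2m)$. For $j\ge j_0$ the function $(z-j)_+$ vanishes outside $\{\rho<2m\}$, and on this set $\sqrt\kappa\ge cm^{-\beta/2}$. By Lemma \ref{L2.1}(ii) and (\ref{2.4}),
\[
\begin{aligned}
\|(z-j)_+\|_6^2&\le CM^{1/3}\|\nabla(z-j)_+\|^2=CM^{1/3}\int\Delta s\,(z-j)_+dx\\
&\le CM^{1/3}m^{\beta/4}E^{1/2}\|(z-j)_+\| .
\end{aligned}
\]
Since $s(2m)-s(m)\ge cm^{1-\beta/2}$, Lemma \ref{L2.1}(iv) gives
\begin{equation}\label{2.14}
m^{1-3\beta/4}\le CM^{1/3}E^{1/2}|\{\rho<2m\}|^{1/6}.
\end{equation}

Under (L1), the function $f=(\rho^{-k/2}-r_0^{-k/2})_+$ satisfies $\|\nabla f\|^2\le CE$. So Lemma \ref{L2.1}(ii) gives
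\[
|\{\rho<2m\}|^{1/6}\le CM^{1/6}m^{k/2}E^{1/2}.
\]
Under (L2) we have $|\{\rho<2m\}|^{1/6}\le CM^{1/6}E^{1/2}$. This is trivial in case (D). In case (T) it follows in the same way from $f=\min\{(r_0-\rho)_+,r_0/2\}$, because $P_e'\ge c$ on $[r_0/2,r_0]$. Inserting these bounds into (\ref{2.14}) proves (\ref{2.12}).

For (\ref{2.13}), fix $r_1\ge\max\{1,2\bar\rho\}$ so large that the inequality in (U2), if assumed, holds on $[r_1,\infty)$. We may suppose that $M\ge4r_1$. Repeat the argument with $z=s(\rho)$ and $j_0=s(M/2)$. The truncations now vanish on at least half of $\Omega$, so
\[
M\le CE^{1/2}|\{\rho>M/2\}|^{1/6}.
\]
Under (U2), Lemma \ref{L2.1}(ii) applied to $(\rho^{\gamma/2}-r_1^{\gamma/2})_+$ gives $|\{\rho>M/2\}|^{1/6}\le CM^{-\gamma/2}E^{1/2}$. In case (D), the mass constraint gives $|\{\rho>M/2\}|\le C/M$.
\end{proof}

\begin{Proposition}\label{P2.1}
Assume {\rm(L1)} or {\rm(L2)}. There is $\gamma_0$, depending only on $b$ and on $k$ or $\beta$, such that under {\rm(U1)} or {\rm(U2)}
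\begin{equation}\label{2.15}
m^{-1}+M+E\le C .
\end{equation}
\end{Proposition}

\begin{proof}
Write $Y_1\lesssim Y_2$ if $Y_1\le CM^pY_2$ with $p$ depending only on $b$ and on $k$ or $\beta$. Since $N\le CM$, we have $\Gamma\lesssim1$. By (\ref{2.12}),
\begin{equation}\label{2.16}
m^{-1}\lesssim E^{2/(k-2)}\quad\text{under (L1)},\qquad m^{-1}\lesssim E^{4/(3\beta-4)}\quad\text{under (L2)}.
\end{equation}
We claim that $E\lesssim E^\delta$ for some $\delta<1$.

In case (T), (\ref{2.10}) and (\ref{2.16}) give
\[
E\lesssim E^{\frac4{k-2}}\quad\text{under (L1)},\qquad E\lesssim E^{\frac8{3\beta-4}}+E^{\frac{2\beta-4}{3\beta-4}}\quad\text{under (L2)}.
\]
All exponents are less than $1$, because $k>6$ and $\beta>4$ respectively.

In case (D), (\ref{2.11}) reads $E\lesssim m^{-2}+\|\nabla\rho^{-1}\|_3^2$. Under (L1) we may decrease $k$ so that $6<k\le8$. Then (\ref{2.9}) and the definition of $E$ give
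\begin{equation}\label{2.17}
\|\nabla\rho^{-1}\|_3^3\le\Big\|\frac{|\nabla\rho|^2}{\rho}\Big\|\,\Big\|\frac{\nabla\rho}{\rho^5}\Big\|\le CE\,m^{(k-8)/2}.
\end{equation}
By (\ref{2.16}) the right side is $\lesssim E^{6/(k-2)}$. So again $E\lesssim E^{4/(k-2)}$. Under (L2) we have $\rho^3\sqrt\kappa\ge cm$, and (\ref{2.9}) gives
\[
\|\nabla\rho^{-1}\|_3^2\le C\|\nabla\rho^{-1}\|_4^2\lesssim m^{-1}E^{1/2}.
\]
Hence $E\lesssim m^{-2}\lesssim E^{8/(3\beta-4)}$. The claim is proved.

It follows that $E+m^{-1}\le CM^p$, with $p>0$ depending only on $b$ and on $k$ or $\beta$. Under (U1) we have $M\le\max\{1,\rho^*\}$, and we are done. Under (U2), take $\gamma_0=2p$. Then (\ref{2.13}) gives $M^{1+\gamma/2}\le CM^p$, so $M\le C$.
\end{proof}

\begin{Remark}\rm
The exponents can be tracked. In case (T) under (L1), put $q_b=(b+1)/(b-1)$, so that $\Gamma\le CM^{q_b}$. If $k\ge8+8q_b$, then (\ref{2.10}) and (\ref{2.12}) give $E\le CM^{1+2q_b}$. By (\ref{2.13}), $\gamma_0=4q_b$ is then admissible in Theorem \ref{T1}.
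\end{Remark}

\subsection{H\"older estimates}

Let $B=B(\rho)$ be a primitive of $\rho\kappa(\rho)$, and put $\kappa_1=\frac12(\kappa+\rho\kappa')$. Then
\[
K=(\Delta B-\kappa_1|\nabla\rho|^2)I-\kappa\nabla\rho\otimes\nabla\rho .
\]
With $\pi=P_e+R\rho\theta-\Delta B+\kappa_1|\nabla\rho|^2$, the differential equations in (\ref{2.1}) become
\begin{align}
&\left\{\begin{aligned}
&-\dv S(v)+\nabla\pi+\epsilon(v-\bar v)=-\dv(\rho v\otimes v+\kappa\nabla\rho\otimes\nabla\rho)+t\rho F,\\
&\dv v=-v\cdot\nabla\log\rho,
\end{aligned}\right.\label{2.18}\\
&-\Delta B+P_e(\rho)=q:=\pi-R\rho\theta-\kappa_1|\nabla\rho|^2,\label{2.19}\\
&-\Delta\Theta+\epsilon\Theta=-C_V\dv(\rho\theta v)-R\rho\theta\dv v+\Psi(v)+tH.\label{2.20}
\end{align}
Here (\ref{2.18}) is a Stokes system with pressure $\pi-(\mu+\mu')\dv v$.

We use the classical $L^p$ and Schauder estimates for the Laplacian and for the Stokes system; see \cite{ADN} and \cite[Chapter IV]{Ga}. For
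\[
-\mu\Delta w+\nabla\Pi=\dv\mathbb F+f,\qquad\dv w=d,
\]
with $w=0$ on $\partial\Omega$ in case (D), they take the following form. Suppose that $(w,\Pi)$ is bounded in $W^{1,2}_\ul\times L^2_\ul$, and let $2\le p<\infty$.
\begin{itemize}
\item Bounds for $\mathbb F,f,d$ in $L^p_\ul$ give a bound for $(w,\Pi)$ in $W^{1,p}_\ul\times L^p_\ul$.
\item Bounds for $(\dv\mathbb F+f,d)$ in $L^p_\ul\times W^{1,p}_\ul$ give a bound in $W^{2,p}_\ul\times W^{1,p}_\ul$.
\item Bounds for $(\dv\mathbb F+f,d)$ in $C^{0,1/2}\times C^{1,1/2}$ give a bound in $C^{2,1/2}\times C^{1,1/2}$.
\end{itemize}
In case (T) only interior estimates on balls of fixed radius are involved, so the constants do not depend on $L$.

\begin{Proposition}\label{P2.2}
Suppose that (\ref{2.15}) holds, and that either $\rho^*=\infty$ or {\rm(U1)} holds. Then $\theta\ge c$, $\rho\le\rho^*-c$, and
\[
\|\rho\|_{C^{3,1/2}}+\|v\|_{C^{2,1/2}}+\|\theta\|_{C^{2,1/2}}\le C .
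\]
In case {\rm(T)} we also have $\|(\rho-\bar\rho,v-\bar v,\theta-\bar\theta)\|_6+\|\nabla(\rho,v,\theta)\|\le C$.
\end{Proposition}

\begin{proof}
By Lemma \ref{L2.2}, (\ref{2.5}) and (\ref{2.9}), we have uniform bounds for
\[
\nabla v\in L^2,\qquad v\in L^6_\ul,\qquad\theta\in L^{3b}_\ul,\qquad\nabla\rho\in L^6,\qquad\Delta B\in L^2_\ul .
\]
In case (T), $P_e'\ge c$ on the range of $\rho$. Hence
\begin{equation}\label{2.21}
\|\rho-\bar\rho\|_6\le C\|\nabla\rho\|\le C .
\end{equation}
We continue in four steps.

{\bf Step 1. Lower bound for $\theta$.} Let $z=\log(\bar\theta/\theta)$. Divide $(\ref{2.1})_3$ by $\theta$ and drop the nonnegative terms $\alpha|\nabla z|^2$ and $(\Psi+tH)/\theta$. We get
\[
-\dv(\alpha\nabla z)+C_V\rho\,v\cdot\nabla z-\epsilon\Theta/\theta\le R\rho\dv v .
\]
Where $z>0$, we have $-\Theta/\theta\ge c(e^z-1)\ge cz$. Testing with $(z-j)_+$, $j\ge1$, and using Lemma \ref{L2.1}(i), we obtain $\|(z-j)_+\|_6^2\le C\|(z-j)_+\|$. By (\ref{2.5}), $|\{z>1\}|\le C$. So Lemma \ref{L2.1}(iv) gives $z\le C$.

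{\bf Step 2. Bounds for $P_e(\rho)$.} We show that $\pi$ is bounded in $L^2_\ul$, and that for $2\le p<\infty$
\begin{equation}\label{2.22}
\|P_e(\rho)\|_{L^p_\ul}\le C_p\big(1+\|q\|_{L^p_\ul}+\|\nabla\rho\|_{L^p_\ul}\big).
\end{equation}
The difference $\pi-P_e$ is bounded in $L^2_\ul$. If $\rho^*=\infty$, then $P_e(\rho)$ is bounded and there is nothing more to prove. Assume (U1), and fix $r\in(\bar\rho,\rho^*)$ with $P_e'>0$ on $[r,\rho^*)$.

In case (D) let $U=\Omega$. In case (T), (\ref{2.21}) gives $|\{\rho>r\}|\le C_1$, and we let $U$ be any cube of a fixed side $\ell\ge2$ with $\ell^3\ge2C_1$; we take $L\ge\ell$. In either case $\rho\le r$ on a fixed fraction of $U$, by (\ref{2.4}) in case (D). On that part $P_e(\rho)$ is bounded. By (\ref{2.18}), $\nabla\pi$ is bounded in $H^{-1}(U)$. Ne\v cas' inequality then bounds $\pi$ in $L^2(U)$ modulo constants, and the same follows for $P_e(\rho)$. The bound on $\{\rho\le r\}$ controls the constant. Thus $P_e(\rho)$ and $\pi$ are bounded in $L^2_\ul$.

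Let $P_0$ be the maximum of $P_e$ on $[m,r]$, and let $y=(P_e(\rho)-P_0)_+$. Then $|P_0|\le C$, and $y$ is a nondecreasing function of $\rho$. For $x_0\in\Omega$ put $\eta=e^{-{\rm dist}(x,x_0)}$, and multiply (\ref{2.19}) by $\eta y^{p-1}$. Since $\nabla B\cdot\nabla y\ge0$ and $|\nabla\eta|\le\eta$,
\[
\int\eta y^pdx\le\int\eta\,\big(|q|+|P_0|+|\nabla B|\big)\,y^{p-1}dx .
\]
H\"older's inequality gives (\ref{2.22}), because $P_e(\rho)$ is bounded below.

{\bf Step 3. $L^p$ estimates.} In this step all spaces are uniformly local, and every inclusion comes with a uniform bound.

The terms $\rho v\otimes v$, $\kappa\nabla\rho\otimes\nabla\rho$ and $v\cdot\nabla\log\rho$ lie in $L^3$. So (\ref{2.18}) gives $\nabla v,\pi\in L^3$, and hence $q\in L^3$. By (\ref{2.22}) and (\ref{2.19}), $B\in W^{2,3}$. Therefore $v,\nabla\rho\in L^p$ for all $p<\infty$. Using (\ref{2.18}) again, we get $\nabla v,\pi\in L^p$ for all $p<\infty$.

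Choose $p_1\in(3,3b)$. Then $\rho\theta v$, $\rho\theta\dv v$ and $\Psi$ lie in $L^{p_1}$. Also $\Theta\in L^1$, since $|\Theta|\le C(1+\theta^{b+1})$. By (\ref{2.20}), $\Theta\in W^{1,p_1}\subset L^\infty$. Two more applications of (\ref{2.20}) give first $\theta\in W^{1,p}$ and then $\theta\in W^{2,p}$, for all $p<\infty$.

Now $q\in L^p$ for all $p<\infty$, so $\rho\in W^{2,p}$ by (\ref{2.22}) and (\ref{2.19}). Then (\ref{2.18}) gives $v\in W^{2,p}$ and $\pi\in W^{1,p}$. Consequently $q\in W^{1,p}\subset C^{0,1/2}$ for $p\ge6$.

{\bf Step 4. Schauder estimates.} At a maximum point of $\rho$ we have $\Delta B\le0$. This holds also at a boundary point, since $\partial_nB=0$. So (\ref{2.19}) gives $P_e(\max\rho)\le\|q\|_\infty\le C$, and under (U1) this implies $\rho\le\rho^*-c$.

Thus $\rho$ and $\theta$ stay in fixed compact subsets of $(0,\rho^*)$ and $(0,\infty)$. Schauder estimates give $\rho\in C^{2,1/2}$ from (\ref{2.19}), and $\theta\in C^{2,1/2}$ from (\ref{2.20}). They then give $(v,\pi)\in C^{2,1/2}\times C^{1,1/2}$ from (\ref{2.18}), and finally $\rho\in C^{3,1/2}$ from (\ref{2.19}).

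The last assertion follows from Lemma \ref{L2.2}, (\ref{2.5}), (\ref{2.21}) and $c\le\theta\le C$.
\end{proof}

\section{Stationary problem}

\subsection{The solution map}

\begin{Proposition}\label{P3.1}
Let $\rho^*=\infty$ or let {\rm(U1)} hold. If all classical solutions of (\ref{2.1}) with $t\in[0,1]$ satisfy (\ref{2.15}) with the same constant, then (\ref{2.1}) has a classical solution for $t=1$.
\end{Proposition}

\begin{proof}
{\bf Step 1. Definition of the map.} We use the variables
\[
u=(B,v,\Theta)\in\mathcal X=C^{2,1/2}\times C^{1,1/2}\times C^{1,1/2}.
\]
Let $\mathcal U\subset\mathcal X$ be the open set on which $B$ and $\Theta$ correspond to functions $0<\rho<\rho^*$ and $\theta>0$. For $u\in\mathcal U$, define $\mathcal T_t(u)=(\tilde B,\tilde v,\tilde\Theta)$ by solving in turn
\[
\begin{aligned}
&-\dv S(\tilde v)+\nabla\tilde\pi+\epsilon(\tilde v-\bar v)=-\rho(v\cdot\nabla)v-\dv(\kappa\nabla\rho\otimes\nabla\rho)+t\rho F,\\
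&\qquad\dv\tilde v=-v\cdot\nabla\log\rho+\langle v\cdot\nabla\log\rho\rangle,\qquad\langle\tilde\pi\rangle=0,\\[1mm]
&-\Delta\tilde B=\tilde q-\langle\tilde q\rangle,\qquad\langle\tilde B\rangle=\langle B-\rho+\bar\rho\rangle,\\[1mm]
&-\Delta\tilde\Theta+\epsilon\tilde\Theta=-C_V\rho\,v\cdot\nabla\theta-R\rho\theta\dv v+\Psi(v)+tH .
\end{aligned}
\]
Here $\tilde q=\tilde\pi-P_e^t(\rho)-R\rho\theta-\kappa_1|\nabla\rho|^2$. In case (D) we impose $\tilde v=0$, $\partial_n\tilde B=0$ and $\tilde\Theta=0$ on $\partial\Omega$.

These linear problems are uniquely solvable. Schauder theory gives $(\tilde v,\tilde\pi)\in C^{2,1/2}\times C^{1,1/2}$, $\tilde B\in C^{3,1/2}$ and $\tilde\Theta\in C^{2,1/2}$. So $\mathcal T_t(u)$ is a $C^1$ function of $(t,u)$. It is compact on bounded sets on which $\rho$ and $\theta$ range over compact subsets of $(0,\rho^*)$ and $(0,\infty)$.

At a fixed point, $\langle\rho\rangle=\bar\rho$ and $\dv(\rho v)=\rho\langle v\cdot\nabla\log\rho\rangle$. Integration shows that the last mean value is zero. Hence the fixed points are exactly the classical solutions of (\ref{2.1}). By Proposition \ref{P2.2} they all lie in a bounded open set $\mathcal O$, independent of $t$, on whose closure $\mathcal T_t$ is defined and compact. Therefore the Leray-Schauder degree $\deg(I-\mathcal T_t,\mathcal O,0)$ does not depend on $t$.

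{\bf Step 2. The fixed point for $t=0$.} For $t=0$, identity (\ref{2.7}) with $T=\infty$ gives $v=\bar v$ and $\theta=\bar\theta$. The momentum equation becomes $\rho\nabla g+R\bar\theta\nabla\rho=0$. Multiplying by $\nabla s/\rho$, we get
\[
\int\sqrt\kappa\,(\Delta s)^2dx+\int\big((P_e^0)'+R\bar\theta\big)\frac{\sqrt\kappa\,|\nabla\rho|^2}{\rho}dx=0 .
\]
By the choice of $\lambda_0$, it follows that $\rho=\bar\rho$. So the constant state $\bar u$ is the only fixed point of $\mathcal T_0$.

{\bf Step 3. Its index.} An element of the kernel of $I-D\mathcal T_0(\bar u)$ corresponds to a solution $(\varrho,w,\vartheta)$ of
\[
\left\{\begin{aligned}
&\bar\rho\dv w+\bar v\cdot\nabla\varrho=0,\qquad\langle\varrho\rangle=0,\\
&\bar\rho(\bar v\cdot\nabla)w+a_0\nabla\varrho+R\bar\rho\nabla\vartheta+\epsilon w=\dv S(w)+\bar\rho\kappa(\bar\rho)\nabla\Delta\varrho,\\
&C_V\bar\rho\,\bar v\cdot\nabla\vartheta+R\bar\rho\bar\theta\dv w=\alpha(\bar\theta)(\Delta\vartheta-\epsilon\vartheta),
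\end{aligned}\right.
\]
with homogeneous boundary conditions in case (D). Here $a_0=(P_e^0)'(\bar\rho)+R\bar\theta>0$. The first equation implies $\int\nabla\varrho\cdot w\,dx=\int\nabla\Delta\varrho\cdot w\,dx=0$. Multiply the second equation by $w$ and the third by $\vartheta/\bar\theta$, and add. The coupling terms cancel, and
\[
\int\Psi(w)\,dx+\epsilon\|w\|^2+\frac{\alpha(\bar\theta)}{\bar\theta}\big(\|\nabla\vartheta\|^2+\epsilon\|\vartheta\|^2\big)=0 .
\]
Thus $w=0$ and $\vartheta=0$. Then $a_0\varrho-\bar\rho\kappa(\bar\rho)\Delta\varrho$ is constant, so $\varrho=0$.

Since $D\mathcal T_0(\bar u)$ is compact, $I-D\mathcal T_0(\bar u)$ is invertible, and the degree is $\pm1$. Hence $\mathcal T_1$ has a fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Propositions \ref{P2.1} and \ref{P3.1}, problem (\ref{2.1}) with $t=1$ has a classical solution $(\rho_L,v_L,\theta_L)$ on every sufficiently large torus. Regard it as a periodic function on $\R^3$. The bounds of Proposition \ref{P2.2} do not depend on $L$. So a subsequence converges in $C^3_{\rm loc}\times C^2_{\rm loc}\times C^2_{\rm loc}$ as $L\to\infty$.

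The terms containing $\epsilon=L^{-2}$ tend to zero uniformly, and the truncated data agree with $F$ and $H$ on any fixed ball for large $L$. Hence the limit $(\rho,v,\theta)$ is a classical solution of (\ref{1.1}). Fatou's lemma gives the bounds in $L^6$ and $L^2$. A Lipschitz function in $L^6(\R^3)$ tends to zero at infinity, so (\ref{1.4}) holds.

If $F$ and $H$ are smooth, each further round of interior Schauder estimates for (\ref{2.18}), (\ref{2.20}) and (\ref{2.19}) gains one derivative. So the solution is smooth. \qed

\subsection{Proof of Theorem \ref{T2}}

In case (D), problem (\ref{2.1}) with $t=1$ is (\ref{1.1}), (\ref{1.5}). Existence and the uniform bounds follow from Propositions \ref{P2.1}, \ref{P2.2} and \ref{P3.1}.

Let $P_e'+R\bar\theta>0$, so that $\lambda_0=0$. Then $\mathcal T_1$ with zero data coincides with $\mathcal T_0$. Since $I-D\mathcal T_0(\bar u)$ is invertible, the implicit function theorem gives a neighborhood of $\bar u$ in $\mathcal X$ that contains exactly one solution for all small $(F,H)$.

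Now take any sequence of classical solutions whose data tend to zero in $C^{0,1/2}$. By Propositions \ref{P2.1} and \ref{P2.2}, it is relatively compact in $\mathcal U$. Every limit point is a fixed point of $\mathcal T_0$, and so equals $\bar u$. Hence, for small data, all classical solutions lie in the above neighborhood. This proves uniqueness. \qed

\subsection{Proof of Theorem \ref{T3}}

We are in case (D) with $\beta=0$, so $M_\beta=1$. The mass constraint gives
\[
\|\rho\|_{6/5}\le\|\rho\|_1^{5/6}M^{1/6}\le CM^{1/6}.
\]
Thus $N\le CM^{1/6}$. By (\ref{2.13}), $M\le CE^{3/7}$. Since $b>5$, it follows that
\begin{equation}\label{3.1}
\Gamma^2\le CM^{\frac{3b+13}{9(b-1)}}\le CE^{\delta},\qquad\delta=\frac{3b+13}{21(b-1)}<\frac13 .
\end{equation}
Also $\Gamma^{8/b}\le\Gamma^2$, so (\ref{2.11}) becomes
\begin{equation}\label{3.2}
E\le CE^\delta\big(m^{-2}+\|\nabla\rho^{-1}\|_3^2\big)+CE^{2\delta}.
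\end{equation}

{\bf (i)} Condition (L1) holds with $k=10$ and with $k=8$. By (\ref{2.12}) with $k=10$,
\[
m^{-4}\le CM^{1/2}E\le CE^{17/14},
\]
so $m^{-2}\le CE^{2/3}$. By (\ref{2.17}) with $k=8$, we have $\|\nabla\rho^{-1}\|_3^2\le CE^{2/3}$. Hence (\ref{3.2}) gives $E\le CE^{\delta+2/3}$, and $\delta+\frac23<1$. So (\ref{2.15}) holds, and Proposition \ref{P3.1} applies.

{\bf (ii)} Here $\lambda_0=0$, so (\ref{2.1}) is problem (\ref{1.1}), (\ref{1.5}) with data $(tF,tH)$. For $t=0$ its only solution is the constant state. If the second alternative fails, then $m\ge c$ for all classical solutions with $t\in[0,1]$. By (\ref{2.9}),
\[
\|\nabla\rho^{-1}\|_3^2\le C\big\||\nabla\rho|^2/\rho\big\|\le CE^{1/2}.
\]
So (\ref{3.2}) gives $E\le CE^{\delta+1/2}$. Again (\ref{2.15}) holds, and Proposition \ref{P3.1} gives a solution.

{\bf (iii)} Choose $\eta\in C_0^\infty(\Omega)$ with $\eta=1$ on some ball $U$, and let $F=-\lambda\nabla\eta$ with $\lambda>0$. Suppose that a classical solution exists. Since $\int\rho F\cdot v\,dx=0$ and $R=0$, identity (\ref{2.6}) gives $v=0$. By (\ref{2.3}) there is a constant $c_\lambda$ with
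\begin{equation}\label{3.3}
-\kappa\Delta\rho+h(\rho)+\lambda\eta=c_\lambda,\qquad h(\rho)=\frac{a\gamma}{\gamma-1}\rho^{\gamma-1}\ge0 .
\end{equation}
Test (\ref{3.3}) with a fixed nonnegative function in $C_0^\infty(U)$ of integral one. The mass constraint gives $c_\lambda\ge\lambda-C$, with $C$ independent of $\lambda$.

Next fix $\zeta\in C_0^\infty(\Omega\setminus{\rm supp}\,\eta)$ with $\zeta\ge0$ and $\int\zeta\,dx>\bar\rho|\Omega|$. For large $\lambda$ we have $-\kappa\Delta\zeta+h(\zeta)<c_\lambda$ in $\Omega$. By the mass constraint, $\zeta-\rho$ has a positive maximum. It is attained where $\zeta>0$, hence at an interior point where $\eta=0$. At that point
\[
c_\lambda=-\kappa\Delta\rho+h(\rho)\le-\kappa\Delta\zeta+h(\zeta)<c_\lambda .
\]
This contradiction shows that there is no classical solution for large $\lambda$. \qed

\end{document}
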